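\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Sign-changing bound states of a Kirchhoff type equation]{Infinitely many sign-changing bound states of a Kirchhoff type equation with a bounded potential and a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kirchhoff type equation
$$-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=f(u),\qquad x\in\R^3,$$
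with $a,b>0$ and $f$ odd. The potential is bounded, bounded away from zero, and increases outwards across a sequence of shells. Between the shells it is merely measurable, and it need not have a limit at infinity. For $f(u)=|u|^{p-2}u$ and every $p\in(2,6)$ we obtain sign-changing solutions of arbitrarily large energy with no further condition on $V$. For nonlinearities of Berestycki--Lions type the same holds for almost every $b$. It holds for every $b$ if $V=V_\infty+O(|x|^{-1})$, and then the Berestycki--Lions condition is also necessary. The results contain the multiplicity theorem of Liu, Luo and Zhang (arXiv:2102.13422), weaken each of its structural hypotheses, and add the change of sign.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about bound states of high energy for the Kirchhoff equation
\begin{equation}\label{K}\tag{K}
-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=f(u),\qquad u\in H^1(\R^3),
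\end{equation}
where $a,b>0$. The equation is a stationary version of Kirchhoff's model \cite{Kir} for a string whose tension grows as it is stretched. With $F(s)=\int_0^sf$, its solutions are the critical points of
$$I(u)=\frac12\int_{\R^3}\big(a|\nabla u|^2+Vu^2\big)+\frac b4\Big(\int_{\R^3}|\nabla u|^2\Big)^2-\int_{\R^3}F(u).$$

\subsection{Overview and motivation}
A variational treatment of \eqref{K} meets two obstacles. If $f$ grows more slowly than $|u|^3$, Palais--Smale sequences are not known to be bounded. If they are bounded, they may still lose mass at infinity. Li and Ye \cite{LY} found a ground state for $f(u)=|u|^{p-2}u$, $3<p<6$, by using the Pohozaev identity together with an upper bound on $x\cdot\nabla V$. Ground states for nonlinearities of Berestycki--Lions type \cite{BL} are studied in \cite{CT}. Infinitely many solutions are known when $V$ is constant \cite{Lu}, radial \cite{LLoZ} or coercive \cite{Sun}, and in the last two cases they change sign.

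For bounded potentials without symmetry and $b=0$, Cerami, Devillanova and Solimini \cite{CDS} obtained infinitely many solutions under the conditions
\begin{gather}
e^{\gamma|x|}\,\partial_rV(x)\to+\infty\quad\text{as }|x|\to\infty,\ \text{for every }\gamma>0,\label{cds1}\\
|\nabla V(x)|\le\bar c\,\partial_rV(x)\quad\text{for large }|x|,\text{ with some }\bar c>1,\label{cds2}
\end{gather}
where $\partial_r$ is the radial derivative. See \cite{LW} for quasilinear equations, and \cite{CMP,MP,HLWW} for multi-bump constructions when $b=0$ under other assumptions on $V$.

The closest result for \eqref{K}, and the best one we know in this setting, is due to Liu, Luo and Zhang \cite{LLZ}. They obtain infinitely many solutions when $f$ is odd, continuous, $o(s)$ at zero, $O(|s|^{p-1})$ at infinity with $p<6$, and
\begin{equation}\label{AR}\tag{AR}
sf(s)\ge\mu F(s)>0\quad\text{for }s\ne0,\text{ with some }\mu>2.
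\end{equation}
Their potential is $C^1$, lies between two positive constants, and satisfies \eqref{cds1}, \eqref{cds2} and, among other things,
\begin{equation}\label{V4}
0\le x\cdot\nabla V(x)\le\frac{\mu-2}{\mu}V(x)\quad\text{on all of }\R^3 .
\end{equation}

\subsection{Our problem}
These hypotheses force $V$ to increase along every ray, at a controlled rate, towards a limit. They also exclude asymptotically linear and competing nonlinearities. This suggests the following question.
\begin{center}
\emph{Does \eqref{K} still have infinitely many solutions if \eqref{V4} or \eqref{AR} is dropped,\\ and if $V$ is monotone only on a sparse part of $\R^3$?}
\end{center}
We show that it does, and that the solutions can be taken sign-changing.

\subsection{Our results}
Put $V_\infty=\lim_{R\to\infty}\operatorname{ess\,sup}_{|x|>R}V$. On the nonlinearity we assume:
\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$ is odd and $f(s)/s\to0$ as $s\to0$;
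\item[$(f_2)$] $f(s)/s^5\to0$ as $|s|\to\infty$;
\item[$(f_3)$] $F(\zeta)>\frac12V_\infty\zeta^2$ for some $\zeta>0$.
\end{itemize}
On the potential we assume:
\begin{itemize}
\item[$(V_1)$] $V$ is measurable and $0<V_0\le V\le V_1$ for some constants $V_0,V_1$;
\item[$(V_2)$] for every $\gamma>0$ there are $\ell\ge1/\gamma$ and a bounded open set $\Omega$ containing a ball of radius $\ell$, such that for each $y\in\partial\Omega$ some unit vector $\nu$ satisfies
$$\partial_\nu V\ge e^{-\gamma\ell}\quad\text{and}\quad\partial_\nu\mathbf 1_\Omega\le0\qquad\text{in }\mathcal D'(B_\ell(y)).$$
\end{itemize}

\begin{remark}\label{rem:V}
The last inequality says that $\nu$ points out of $\Omega$. Take $\Omega=B_R$, $\ell\le R/2$ and $\nu=y/|y|$. Then $|\nu-x/|x||\le2\ell/R$ on $B_\ell(y)$. Hence $(V_2)$ holds if for every $\gamma$ there is one shell $\{||x|-R|<\ell\}$, with $1/\gamma\le\ell\le R/2$, on which $V$ is $C^1$ and
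$$\partial_rV\ge2e^{-\gamma\ell},\qquad|\nabla V|\le\frac R{4\ell}\,\partial_rV .$$
Under \eqref{cds1} and \eqref{cds2} we may take $\ell=R/(4\bar c)$ with $R$ large. The choice $R=(2\pi n)^2$, $\ell=(\log R)^2$ shows that, with $\alpha(x)=2+x_1/|x|$, the potentials
$$4+\alpha(x)\sin\sqrt{|x|},\qquad 3+\frac{\alpha(x)\sin\sqrt{|x|}}{1+|x|},\qquad 4-\frac{\alpha(x)}{\log(e+|x|)}$$
satisfy $(V_1)$ and $(V_2)$. The first has no limit at infinity, and for it $x\cdot\nabla V$ is unbounded above and below. The second oscillates around its limit. The third satisfies \eqref{cds1} but not \eqref{cds2}. All three may be altered at will, subject to $(V_1)$, off any infinite subfamily of the shells. Some hypothesis beyond $(V_1)$ is needed, since \eqref{K} has only the zero solution when $\partial_1V>0$.
\end{remark}

We use one of the following three alternatives.
\begin{itemize}
\item[$(H_1)$] $f\in C^1$, $f'(s)=o(s^4)$ at infinity, and $sf'(s)\ge(\mu-1)f(s)>0$ for $s>0$, with some $\mu>2$.
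\item[$(H_2)$] $|V(x)-V_\infty|\le C/|x|$ for some $C>0$.
\item[$(H_3)$] \eqref{AR} holds. If $\mu<4$, then also $x\cdot\nabla V\le\kappa V$ in $\mathcal D'(\{|x|>R_0\})$ for some $R_0>0$ and some $0\le\kappa<\frac{\mu-2}{4-\mu}$.
\end{itemize}
Thus $(H_1)$ asks nothing of $V$, and $(H_2)$ asks nothing of $f$.

\begin{theorem}\label{T1}
Assume $(V_1)$, $(V_2)$, $(f_1)$--$(f_3)$ and one of $(H_1)$, $(H_2)$, $(H_3)$. Then for all $a,b>0$ problem \eqref{K} has a sequence of sign-changing solutions $u_n$ with $I(u_n)\to+\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Assume only $(V_1)$, $(V_2)$ and $(f_1)$--$(f_3)$. Then the same conclusion holds for every $a>0$ and almost every $b>0$.
\end{theorem}

\begin{corollary}\label{Cor}
Assume $(V_1)$ and $(V_2)$, and let $a,b>0$.
\begin{itemize}
\item[(i)] If $f(u)=|u|^{p-2}u$ with $2<p<6$, then \eqref{K} has sign-changing solutions of arbitrarily large energy.
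\item[(ii)] If $(f_1)$, $(f_2)$ and $(H_2)$ hold, then \eqref{K} has solutions of arbitrarily large energy if and only if $(f_3)$ holds.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{T1} contains the multiplicity theorem of \cite{LLZ}. Indeed, \eqref{AR} implies $(f_3)$, Remark \ref{rem:V} gives $(V_2)$, and \eqref{V4} gives $(H_3)$ because $\frac{\mu-2}\mu<\frac{\mu-2}{4-\mu}$ for $2<\mu<4$. We do not know whether the exceptional set in Theorem \ref{T2} is empty. We do not discuss least energy solutions.
\end{remark}

The proof adds two penalizations to $I$. One discourages mass outside a set $\Omega$ from $(V_2)$, and the other discourages large values of $\int|\nabla u|^2$. We show that both vanish at the critical point we construct, so no limit in the penalization parameters is taken. The main new step is the a priori bound under $(H_1)$. A solution with bounded energy and large gradient must violate the Pohozaev balance by a fixed proportion. If its Morse index is bounded, then after rescaling it concentrates in finitely many balls, and there the potential is too weak to cause such a violation.

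Several ingredients have known origins. The spatial penalization is that of Byeon and Wang \cite{BW}. The local Pohozaev identity is used as in \cite{CDS}, and the two were combined for semiclassical nodal solutions by Chen and Wang \cite{CW}; see \cite{Wa} for Kirchhoff equations with $p>4$. We use the monotonicity trick \cite{St,Je} and invariant neighbourhoods of cones \cite{BLW}. Palais--Smale sequences with Morse index information go back to \cite{FG}. They were joined to the monotonicity trick in \cite{BCJS}, and used for sign-changing solutions in \cite{SZ} and for normalized Kirchhoff problems in \cite{WC}. We prove the version we need directly. For a priori bounds from the Morse index and Pohozaev identities, see \cite{BaL,NR}.

Below, $C$ stands for positive constants that may change from line to line, and integrals without a domain are over $\R^3$. Section 2 fixes the setting and collects estimates for solutions. Section 3 treats the perturbed problem, and Section 4 proves the main results.

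\section{Preliminary results}

We assume $(V_1)$, $(f_1)$ and $(f_2)$ from now on. Let $H=H^1(\R^3)$ and
$$\|u\|^2=\int\big(a|\nabla u|^2+Vu^2\big),\qquad D(u)=\int|\nabla u|^2 .$$
For each $\e>0$, $f$ is the sum of a function bounded by $\e(|s|+|s|^5)$ and a function in $C_0^\infty(\R\setminus\{0\})$. Hence
\begin{equation}\label{gr}
|f(s)|\le\e(|s|+|s|^5)+C_\e|s|^q\qquad\text{for each }q\in\{1,3,5\},
\end{equation}
and $I'$ is uniformly continuous on bounded sets. Under $(H_1)$, $f'$ is likewise the sum of a function bounded by $\e(1+s^4)$ and a function in $C_0^\infty$. Then $I\in C^2$ and $I''$ is uniformly continuous on bounded sets. We fix $\delta>0$ with $|f(s)|\le\frac{V_0}2|s|$ for $|s|\le\delta$.

Let $\mathcal P=\{u\in H:u\ge0\}$, $d_\pm(u)=\dist(u,\pm\mathcal P)$ and $d=\min\{d_+,d_-\}$. The functions $d_\pm$ are convex, and $u$ changes sign if $d(u)>0$. With $u^-=\min\{u,0\}$ we have $\|u^-\|_q\le Cd_+(u)$ for $2\le q\le6$, since $|u^-|\le|u-w|$ for all $w\in\mathcal P$. By \eqref{gr} with $q=5$ we can therefore fix $\e_0>0$ such that
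\begin{align}
\int|f(u^-)\varphi|&\le\tfrac12d_+(u)\|\varphi\|&&\text{if }d_+(u)\le2\e_0,\ \varphi\in H,\label{cone1}\\
\int|F(u)|&\le\tfrac14\|u\|^2&&\text{if }\max\{d_+(u),d_-(u)\}\le\e_0.\label{cone2}
\end{align}

We next consider solutions $u\in H$ of
\begin{equation}\label{loc}
-M\Delta u+W(x)u=f(u),\qquad M>0,\quad W\in L^\infty(\R^3),\quad W\ge V_0 .
\end{equation}

\begin{lemma}\label{L:decay}
For each $K\ge a$ there are $m,\sigma>0$ and $k_0\in\mathbb N$, independent of $W$, with the following property. If $u$ solves \eqref{loc} with $a\le M\le K$ and $\|u\|\le K$, then $u\in C^1\cap H^2_{\rm loc}$, and there are points $x_1,\dots,x_k$, $k\le k_0$, such that
$$\int_{B_1(x_i)}u^2\ge m,\qquad|u(x)|+|\nabla u(x)|\le C\sum_{i=1}^ke^{-\sigma|x-x_i|}.$$
Here $C$ depends only on $K$ and on an upper bound for $W$.
\end{lemma}

\begin{proof}
Put $u_t=\min\{|u|,t\}$ and test \eqref{loc} with $uu_t^4$. By \eqref{gr} with $q=1$,
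$$\|uu_t^2\|_6^2\le C_\e\|u\|_6^6+C\e\|u\|_6^4\,\|uu_t^2\|_6^2 .$$
Choosing $\e$ small and letting $t\to\infty$ gives $\|u\|_{18}\le C(K)$. By Kato's inequality, $-\Delta|u|\le C(1+u^4)|u|$, and the coefficient is bounded in $L^{9/2}$ on unit balls. Since $9/2>3/2$, the local maximum estimate for subsolutions \cite[Theorem 4.1]{HL} gives
$$|u(x)|\le C(K)\|u\|_{L^2(B_1(x))}.$$
So $u$ is bounded, and $u\in C^1\cap H^2_{\rm loc}$.

It follows that $\int_{B_1(x)}u^2\ge m(K)>0$ whenever $|u(x)|\ge\delta$. Choose a maximal family $x_1,\dots,x_k$ of such points with mutual distances at least $2$. Then $k\le K^2/(V_0m)$. Outside $\bigcup B_2(x_i)$ we have $|u|<\delta$, so $-\Delta|u|+\sigma^2|u|\le0$ there, with $\sigma^2=V_0/(2K)$. Comparison with the supersolution $\|u\|_\infty e^{2\sigma}\sum e^{-\sigma|x-x_i|}$ bounds $|u|$. The bound on $\nabla u$ follows from $|\Delta u|\le C|u|$ and the interior gradient estimate.
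\end{proof}

Multiplying \eqref{loc} by $X\cdot\nabla u$, where $X$ is a smooth compactly supported vector field, gives the Pohozaev identity
\begin{equation}\label{poh}
\int\Big[M(\nabla X\,\nabla u)\cdot\nabla u+\Big(F(u)-\frac M2|\nabla u|^2\Big)\dv X+Wu\,X\cdot\nabla u\Big]=0 .
\end{equation}
By the exponential decay it also holds for $X(x)=x$. For $W=V$ this reads
\begin{equation}\label{poh2}
6\int F(u)=MD(u)+3\int Vu^2+Z(u),\qquad Z(u):=-\int V\dv(xu^2).
\end{equation}

\section{Existence}

In this section we also assume $(V_2)$ and $(f_3)$.

\subsection{The perturbed problem}
Let $\beta(t)=\max\{t-1,0\}^3$. Given a bounded open set $\Omega$, numbers $\Lambda,T>0$ and $\tau\in[0,2]$, define
$$J(u)=I(u)+\beta\Big(\Lambda\int_{\Omega^c}u^2\Big)+\tau\beta\Big(\frac{D(u)}T\Big).$$
This even functional has the smoothness properties stated above for $I$. We have $J'(u)\varphi=\int\big(M(u)\nabla u\cdot\nabla\varphi+W_uu\varphi-f(u)\varphi\big)$, where
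$$M(u)=a+bD(u)+\frac{2\tau}T\beta'\Big(\frac{D(u)}T\Big),\qquad W_u=V+2\Lambda\beta'\Big(\Lambda\int_{\Omega^c}u^2\Big)\mathbf 1_{\Omega^c}.$$
Since $\int F(u)\le\frac14\|u\|^2+CD(u)^3$, we have
\begin{equation}\label{bd}
J(u)\le c_0,\quad D(u)\le c_0\quad\Longrightarrow\quad\|u\|+\Lambda\int_{\Omega^c}u^2\le C(c_0),
\end{equation}
where $C(c_0)$ does not depend on $b,\Omega,\Lambda,T,\tau$.

Fix $b_0>0$ and $j\in\mathbb N$, and let $Q=[-1,1]^j$. The next lemma is a variant of a construction in \cite{BL}.

\begin{lemma}\label{L:up}
There are $C_j,\ell_j>0$ such that, if $\Omega$ contains a ball of radius $\ell_j$, there is an odd continuous map $g_0:Q\to H$ with the following properties. Each $g_0(\xi)$ vanishes outside $\Omega$, and for all $b\in(0,b_0]$,
$$I(g_0)<0\ \text{ on }\partial Q,\qquad I(g_0)\le C_j\ \text{ and }\ D(g_0)\le C_j\ \text{ on }Q .$$
\end{lemma}

\begin{proof}
Choose $V'>V_\infty$ so that $G(s)=F(s)-\frac12V's^2$ is positive at $\zeta$, and $R'$ so that $V\le V'$ a.e.\ outside $B_{R'}$. For $\xi\in\partial Q$ let $p_\xi(x)=\sum_{i=1}^j\xi_ix_1^{i-1}$ and
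$$w_\xi(x)=\zeta\,\sgn(p_\xi(x))\min\{1,n|p_\xi(x)|\}\,\min\{1,n(1-|x|)\}\quad\text{in }B_1,$$
extended by zero. The map $\xi\mapsto w_\xi\in H$ is odd and continuous, and $|w_\xi|\le\zeta$. The zero set of $p_\xi$ is null and $\partial Q$ is compact, so the measure of $B_1\cap\{|w_\xi|\ne\zeta\}$ tends to $0$ uniformly in $\xi$ as $n\to\infty$. Fix $n$ with $\int G(w_\xi)\ge\frac12G(\zeta)|B_1|$ for all $\xi$. If $B_t(z)\cap B_{R'}=\emptyset$, then
$$I\big(w_\xi((\cdot-z)/t)\big)\le Ct+Ct^2-\tfrac12G(\zeta)|B_1|t^3 .$$
Fix $t$ so that the right side is negative. Every ball of radius $\ell_j=2t+R'$ contains such a ball $B_t(z)$. Put $g_0(r\xi)=r\,w_\xi((\cdot-z)/t)$ for $0\le r\le1$ and $\xi\in\partial Q$. By $(V_1)$ the upper bounds do not depend on $z$.
\end{proof}

From now on $\Omega$ contains a ball of radius $\ell_j$, $b\le b_0$ and $T\ge C_j$, so that $J=I$ on $g_0(Q)$. Let $\Gamma$ be the set of odd continuous maps $g:Q\to H$ that agree with $g_0$ on $\partial Q$, and put
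$$c=\inf_{g\in\Gamma}\max\{J(g(\xi)):\xi\in Q,\ d(g(\xi))\ge\e_0\}.$$

\begin{lemma}\label{L:low}
For each $\rho>0$ there is $j(\rho)$, independent of $b_0,b,\Omega,\Lambda,T,\tau$, such that for $j=j(\rho)$ every $g\in\Gamma$ takes a value $u$ with $d(u)\ge\e_0$ and $I(u)\ge\rho^2/4$. In particular $\rho^2/4\le c\le C_j$.
\end{lemma}

\begin{proof}
Tile $\R^3$ by cubes of side $\vartheta$, indexed by $i=1,2,\dots$. Let $\bar u_i$ be the mean of $u$ on the $i$th cube, and $\bar u$ the corresponding step function. If $\|u\|\le\rho$ and $\sup_i|\bar u_i|\le\vartheta$, the Poincar\'e and Sobolev inequalities give
$$\|u\|_4^4\le8\|\bar u\|_4^4+8\|u-\bar u\|_2\|u-\bar u\|_6^3\le C(\vartheta^2+\vartheta\rho^2)\|u\|^2 .$$
Also $\int|F(u)|\le\frac18\|u\|^2+C_\rho\|u\|_4^4$ by \eqref{gr} with $q=3$. So we can fix $\vartheta$ such that $I(u)\ge\frac14\|u\|^2$ for all these $u$.

Fix an integer $k\ge\rho^2/(V_0\vartheta^5)$. If $\|u\|\le\rho$, at most $k$ indices satisfy $|\bar u_i|>\vartheta$. Let $\phi(s)=\sgn(s)\max\{|s|-\vartheta,0\}$ and
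$$\Pi(u)=\Big(\sum_i\phi(\bar u_i)\,i^{-n}\Big)_{n=0}^{k-1}\in\R^k .$$
Near any point of $H$ only finitely many terms occur, so $\Pi$ is continuous, and it is odd. If $\|u\|\le\rho$ and $\Pi(u)=0$, then all $\phi(\bar u_i)$ vanish, because Vandermonde matrices are invertible. Hence $I(u)\ge\frac14\|u\|^2$ in this case.

Put $j(\rho)=k+2$ and $\mathcal O=\{\|u\|<\rho\}\cup\{\max\{d_+,d_-\}<\e_0\}$. For $g\in\Gamma$, the set $U=\{\xi\in\operatorname{int}Q:g(\xi)\in\mathcal O\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^{k+2}$. By the Borsuk--Ulam theorem there is $\xi\in\partial U$ such that $u=g(\xi)$ satisfies $\Pi(u)=0$ and $d_+(u)=d_-(u)$. Since $u\in\overline{\mathcal O}$, the previous paragraph or \eqref{cone2} gives $I(u)\ge\frac14\|u\|^2\ge0$. Therefore $\xi\notin\partial Q$, and so $u\notin\mathcal O$. This means $\|u\|\ge\rho$ and $d(u)\ge\e_0$.
\end{proof}

Take $j=j(\rho)$. Let $t$ denote one of the parameters $b\in(0,b_0)$ and $\tau\in(0,2)$, all the others being fixed. Then $J=J_t$ is affine in $t$, and $\Phi=\partial_tJ_t$ is $D^2/4$ or $\beta(D/T)$ respectively. The level $c=c(t)$ is nondecreasing.

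\begin{lemma}\label{L:PS}
Suppose that $c'=c'(t)$ exists. Then there are $u_n\in H$ with
$$J(u_n)\to c,\qquad J'(u_n)\to0,\qquad d(u_n)\ge\e_0,\qquad\Phi(u_n)\le c'+3 .$$
Under $(H_1)$ we may also require, for some $\omega_n\to0^+$, that there is no subspace of dimension $3^j$ on which $J''(u_n)[\varphi,\varphi]\le-\omega_n\|\varphi\|^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a descent direction.} Let $h(s)=\max\{0,-f(s)/s\}$ and $\tilde f(s)=f(s)+h(s)s$. Then $s\tilde f(s)\ge0$, $|\tilde f|\le|f|$ and $0\le h(s)\le C(1+s^4)$. The form
$$\langle v,\varphi\rangle_u=\int\big(M(u)\nabla v\cdot\nabla\varphi+(W_u+h(u))v\varphi\big)$$
satisfies $\|v\|^2\le\langle v,v\rangle_u\le C\|v\|^2$ for $u$ in bounded sets. Define $Au\in H$ by $\langle Au,\varphi\rangle_u=\int\tilde f(u)\varphi$. The map $A$ is odd and bounded on bounded sets, and $J'(u)\varphi=\langle u-Au,\varphi\rangle_u$. So, on bounded sets,
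$$J'(u)(Au-u)\le-\|Au-u\|^2,\qquad\|J'(u)\|\le C\|Au-u\| .$$
Taking $\varphi=(Au)^-$ gives $\|(Au)^-\|^2\le\int|f(u^-)(Au)^-|$. By \eqref{cone1} and symmetry,
\begin{equation}\label{inv}
d_\pm(Au)\le\tfrac12d_\pm(u)\qquad\text{if }d_\pm(u)\le2\e_0 .
\end{equation}

\emph{Step 2: the monotonicity trick.} Let $r_n\downarrow0$. For large $n$ there is $g_n\in\Gamma$ such that
$$J(g_n(\xi))\le J_{t+r_n}(g_n(\xi))\le c+(c'+2)r_n\qquad\text{whenever }d(g_n(\xi))\ge\e_0 .$$
Let $\mathcal T_n=\{\xi:d(g_n(\xi))\ge\e_0,\ J(g_n(\xi))\ge c-r_n\}$, a compact symmetric set. On $g_n(\mathcal T_n)$ we have $\Phi=(J_{t+r_n}-J)/r_n\le c'+3$. By \eqref{bd}, the sets $g_n(\mathcal T_n)$ are uniformly bounded.

Call $u$ \emph{$\omega$-regular} if $\|Au-u\|\ge\omega$, or if $(H_1)$ holds and $J''(u)[\varphi,\varphi]\le-\omega\|\varphi\|^2$ on a subspace of dimension $3^j$. By a diagonal argument, it suffices to show that for each $\omega\in(0,\e_0/2)$ and all large $n$ some point of $g_n(\mathcal T_n)$ is not $\omega$-regular. Suppose that this fails for some $\omega$ and infinitely many $n$. Take such an $n$ with $r_n<c$, and write $g=g_n$.

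\emph{Step 3: a deformation.} Divide $Q$ into closed cubes of side $1/N$, and keep those that meet $\mathcal T_n$. In this step and the next, $o(1)$ refers to $N\to\infty$ with $n$ fixed and is uniform in $\xi$, while constants do not depend on $n$ or $N$. We have $J(g)\le0$ on $\partial Q\cup\{0\}$. So for large $N$ the kept cubes and their neighbours avoid this set, and no kept cube $S$ touches $-S$.

For each kept cube $S$ choose $u_S\in g(S\cap\mathcal T_n)$. Choose also a continuous $\theta_S:Q\to[0,1]$ equal to $1$ on $S$ and to $0$ outside the concentric cube of side $3/(2N)$. We do this so that $u_{-S}=-u_S$ and $\theta_{-S}(-\xi)=\theta_S(\xi)$. The supports of $\theta_S$ and $\theta_{S'}$ meet only if $S$ and $S'$ touch. Moreover $\|g(\xi)-u_S\|=o(1)$ where $\theta_S(\xi)\ne0$.

Say that $S$ is of the first kind if $\|Au_S-u_S\|\ge\omega$, and then put $w_S=Au_S-u_S$. The other cubes are of the second kind. We treat them one pair $\pm S$ at a time. In the $3^j$-dimensional subspace attached to $u_S$, choose a unit vector $w_S$ such that
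$$J''(u_S)[w_S,w_{S'}]=0$$
for every cube $S'$ of the second kind that touches $S$ and has already been treated. This is possible because there are at most $3^j-1$ such cubes. Choose the sign so that $J'(u_S)w_S\le0$, and put $w_{-S}=-w_S$.

Let $w(\xi)=\sum_S\theta_S(\xi)w_S$. Let $\Theta_1$ be the sum of the $\theta_S$ of the first kind, and $\Theta_2$ the sum of the $\theta_S^2$ of the second kind. Then $\|w\|\le C$, $\|w\|^2\le C(\Theta_1+\Theta_2)$ and
$$J'(g)w\le-\omega^2\Theta_1+o(1).$$
Under $(H_1)$, the orthogonality relations also give
$$J''(g)[w,w]\le C\Theta_1-\omega\Theta_2+o(1).$$
If $(H_1)$ fails, then $\Theta_2=0$ and $\|w\|\le C\Theta_1$. Apply Taylor's formula, to second order in the former case and to first order in the latter. The relevant derivative is uniformly continuous on bounded sets. Hence there is $s\in(0,3^{-j})$, independent of $n$ and $N$, such that the map $\tilde g=g+sw\in\Gamma$ satisfies
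\begin{equation}\label{gain}
J(\tilde g)\le J(g)-\frac{\omega s^2}4(\Theta_1+\Theta_2)+o(1)\qquad\text{on }Q .
\end{equation}

\emph{Step 4: conclusion.} Suppose $d_+(g(\xi))<\e_0$ and $\theta_S(\xi)\ne0$. Then $\e_0\le d_+(u_S)\le\e_0+o(1)$. By \eqref{inv}, $\|Au_S-u_S\|\ge\e_0/2$, so $S$ is of the first kind, and
$$d_+(g(\xi)+w_S)\le d_+(Au_S)+o(1)<\e_0 .$$
As $\tilde g(\xi)$ is a convex combination of $g(\xi)$ and the points $g(\xi)+w_S$, we get $d_+(\tilde g(\xi))<\e_0$. The same holds for $d_-$.

Thus $d(\tilde g(\xi))\ge\e_0$ implies $d(g(\xi))\ge\e_0$. For such $\xi$, either $J(g(\xi))<c-r_n$, or $\xi\in\mathcal T_n$ and then $\Theta_1+\Theta_2\ge1$. By \eqref{gain},
$$J(\tilde g(\xi))\le c+\max\{-r_n,\ (c'+2)r_n-\omega s^2/4\}+o(1).$$
Taking first $n$ and then $N$ large contradicts the definition of $c$.
\end{proof}

\subsection{Compactness}
The next result gives convergence and shows that the spatial penalization vanishes at the limit.

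\begin{proposition}\label{P:trap}
For each $K\ge a$ there are $\Lambda_K,\gamma_K>0$, independent of $b,T,\tau$, with the following property. Let $\Lambda=\Lambda_K$, and let $\Omega$ be given by $(V_2)$ for some $\gamma\le\gamma_K$. If $J'(u_n)\to0$ and
\begin{equation}\label{Kb}
\|u_n\|\le K,\qquad M(u_n)\le K,\qquad\Lambda\int_{\Omega^c}u_n^2\le K,
\end{equation}
then a subsequence converges in $H$ to a critical point $u$ of $J$ with $\Lambda\int_{\Omega^c}u^2<1$.
\end{proposition}

\begin{proof}
\emph{Convergence.} We may assume $u_n\rightharpoonup u$. Let $\Omega\subset B_R$, and let $\eta$ be a cut-off with $\eta=0$ on $B_R$, $\eta=1$ off $B_{2R}$ and $|\nabla\eta|\le2/R$. Test $J'(u_n)$ with $\eta^2u_n$. By \eqref{gr} with $q=3$,
$$\|\eta u_n\|^2\le C\big(\e+\e K^4+C_\e\|u_n\|_{L^3(\Omega^c)}^2\big)\|\eta u_n\|^2+C(K)R^{-2}+o(1).$$
Here $\|u_n\|_{L^3(\Omega^c)}^2\le\|u_n\|_{L^2(\Omega^c)}\|u_n\|_6\le C(K)\Lambda^{-1/2}$. Choose $\e$ and then $\Lambda=\Lambda_K$ so that the coefficient of $\|\eta u_n\|^2$ on the right is at most $1/2$. We also require $K/\Lambda<m$, with $m$ from Lemma \ref{L:decay}.

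Since $R$ is arbitrarily large, $u_n\to u$ in $L^2$. Then $\int f(u_n)(u_n-u)\to0$ by \eqref{gr} with $q=1$, and $J'(u_n)(u_n-u)\to0$ gives $u_n\to u$ in $H$.

\emph{Location of the mass.} The limit solves \eqref{loc} with $M\le K$ and $W=V+\lambda\mathbf 1_{\Omega^c}$, where $0\le\lambda\le6\Lambda K^2$. Let $x_1,\dots,x_k$ be the points of Lemma \ref{L:decay}. From here on, constants depend only on $K$. We claim that $\dist(x_i,\partial\Omega)\ge\ell/4$ for all $i$ if $\gamma$ is small.

Suppose that $|x_i-y|<\ell/4$ with $y\in\partial\Omega$, and let $\nu$ be the vector given by $(V_2)$. Divide $B_\ell(y)\setminus B_{\ell/2}(y)$ into $k_0+1$ concentric shells of equal width. One of them contains none of $x_1,\dots,x_k$; let $r$ be its middle radius. Take $\eta\in C_0^\infty(B_{r+1}(y))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(y)$ and $|\nabla\eta|\le2$. Where $\nabla\eta\ne0$ we have $|u|+|\nabla u|\le Ce^{-\sigma\ell/(4k_0+4)}$. So \eqref{poh} with $X=\eta\nu$ gives
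\begin{align*}
-\frac12\int W\partial_\nu(\eta u^2)&=\int\Big[M(\nabla\eta\cdot\nabla u)\partial_\nu u+\Big(F(u)-\frac M2|\nabla u|^2-\frac W2u^2\Big)\partial_\nu\eta\Big]\\
&\le C\ell^2e^{-\sigma\ell/(2k_0+2)} .
\end{align*}
On the other hand, $\partial_\nu W=\partial_\nu V-\lambda\partial_\nu\mathbf 1_\Omega\ge e^{-\gamma\ell}$ in $\mathcal D'(B_\ell(y))$, and $\eta=1$ on $B_1(x_i)$. The left side is therefore at least $\frac m2e^{-\gamma\ell}$. Since $\ell\ge1/\gamma$, this is impossible for small $\gamma$, and the claim follows.

Each $B_1(x_i)$ meets $\Omega$, because $\int_{\Omega^c}u^2\le K/\Lambda<m$. Hence $B_{\ell/4}(x_i)\subset\Omega$ for all $i$. Lemma \ref{L:decay} now gives $\Lambda\int_{\Omega^c}u^2\le Ce^{-\sigma\ell/4}$, which is less than $1$ for small $\gamma$.
\end{proof}

\subsection{A priori bounds}
It remains to deal with the second penalization.

\begin{lemma}\label{L:apr}
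Assume one of $(H_1)$--$(H_3)$, and let $b,L>0$. There is $D_*(L)$ such that $D(u)\le D_*(L)$ whenever $u\in H$ and $M\ge a+bD(u)$ satisfy
$$-M\Delta u+Vu=f(u),\qquad I(u)\le L,\qquad\big(M-a-bD(u)\big)D(u)\le L,$$
and, in case $(H_1)$, the form $\mathcal Q_u(\varphi)=\int\big(M|\nabla\varphi|^2+(V-f'(u))\varphi^2\big)$ has Morse index at most $L$.
\end{lemma}

\begin{proof}
Suppose there is a sequence of such solutions with $D=D(u)\to\infty$. We omit the index, and write $Y=\int Vu^2$ and $Z=Z(u)$. Then $M=bD+O(1)$ and
\begin{equation}\label{en}
\int F(u)\ge\frac12(aD+Y)+\frac b4D^2-L .
\end{equation}
Inserting this in \eqref{poh2} gives
\begin{equation}\label{Zlow}
Z\ge\Big(\frac b2-o(1)\Big)D^2 .
\end{equation}
Both $(H_1)$ and $(H_3)$ imply \eqref{AR}. In these cases $MD+Y=\int f(u)u\ge\mu\int F(u)$, and \eqref{en} yields
\begin{equation}\label{Ybd}
\frac{\mu-2}2(aD+Y)\le\frac{4-\mu}4\,bD^2+C .
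\end{equation}

\emph{Case $(H_1)$.} Put $v(y)=u(\sqrt My)$ and $W(y)=V(\sqrt My)$, so that $-\Delta v+Wv=f(v)$. Let $E=\int|\nabla v|^2=D/\sqrt M$. Then $E\to\infty$ and $M^{-3/2}bD^2=(1+o(1))E$. By \eqref{en}, \eqref{Ybd} and the equation,
\begin{equation}\label{resc}
\int F(v)\ge\Big(\frac14-o(1)\Big)E,\qquad\int\big(v^2+f(v)v\big)\le CE .
\end{equation}
The form $\mathcal Q(\varphi)=\int(|\nabla\varphi|^2+(W-f'(v))\varphi^2)$ has index at most $L$.

Choose $\eta\in C_0^\infty((-1,1)^3)$ with $\sum_{z\in\mathbb Z^3}\eta(\cdot-z)^2=1$. For fixed $R>1$ put $\eta_z(y)=\eta(y/R-z)$. Call $z$ \emph{bad} if $\mathcal Q(v\eta_z)<0$. Distinct points that are congruent modulo $2$ give disjoint supports, so there are at most $8L$ bad points. Testing the equation with $v\eta_z^2$ gives
$$\int\big(|\nabla(v\eta_z)|^2+Wv^2\eta_z^2\big)=\int f(v)v\,\eta_z^2+\int v^2|\nabla\eta_z|^2 .$$
By $(H_1)$, it follows that
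$$\mathcal Q(v\eta_z)\le\int v^2|\nabla\eta_z|^2-(\mu-2)\int f(v)v\,\eta_z^2 .$$
If $z$ is not bad, these two relations imply $\int(|\nabla v|^2+F(v))\eta_z^2\le C\int v^2|\nabla\eta_z|^2$. Let $U$ be the union of the supports of the bad $\eta_z$. Summing over the other $z$ and using \eqref{resc}, we obtain
\begin{equation}\label{out}
\int_{U^c}\big(|\nabla v|^2+F(v)\big)\le CR^{-2}E,
\end{equation}
with $C$ independent of $R$.

Along a subsequence the number of bad points is constant, and each of their mutual distances either stays bounded or tends to infinity. So $U$ is covered by a fixed number of balls $B_r(y_i)$, with $r$ fixed along the subsequence and the balls $B_{2r}(y_i)$ disjoint. Take $\psi\in C_0^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and put
$$X(y)=\sum_i\psi\big((y-y_i)/r\big)(y-y_i).$$
Then $\nabla X$ is the identity on $U$, $|X|\le2r$, and $|\nabla X|\le C$ with $C$ independent of $R$ and $r$. By \eqref{poh} for $v$ and by \eqref{out},
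$$3\int F(v)-\frac E2\le CR^{-2}E+2rV_1E^{1/2}\|v\|_{L^2(\operatorname{supp}X)} .$$
The support of $X$ has bounded measure, and $f(s)s\ge f(1)|s|^\mu$ for $|s|\ge1$. So H\"older's inequality and \eqref{resc} give $\|v\|_{L^2(\operatorname{supp}X)}=O(E^{1/\mu})=o(E^{1/2})$. Dividing by $E$ and using \eqref{resc} again, we get $\frac34-\frac12\le CR^{-2}$. This is false for large $R$.

\emph{Case $(H_2)$.} We derive an estimate that uses only the equation, $D\ge1$ and $M\le CD$. Test the equation with $\chi(u)$, where $\chi(s)=\sgn(s)\min\{|s|,\max\{\delta-|s|,0\}\}$. Since $|\chi'|\le1$, the choice of $\delta$ gives
$$\frac{V_0}2\int_{\{|u|\le\delta/2\}}u^2\le MD\le CD^2 .$$
Apply the Sobolev inequality $\|w\|_{3/2}\le C\|\nabla w\|_1$ to $w=\min\{|u|,\delta/2\}^2$. We get
$$|\{|u|>\delta/2\}|^{2/3}\le C\int_{\{|u|\le\delta/2\}}|u||\nabla u|\le CD^{3/2}.$$
Therefore $\|u\|_2^2\le CD^2+|\{|u|>\delta/2\}|^{2/3}\|u\|_6^2\le CD^{5/2}$. As $\int\dv(xu^2)=0$, we may replace $V$ by $V-V_\infty$ in the definition of $Z$. By $(H_2)$ and Hardy's inequality,
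\begin{equation}\label{74}
|Z|+\int|V-V_\infty|u^2\le C\int\Big(\frac{u^2}{|x|}+|u||\nabla u|\Big)\le C\|u\|_2D^{1/2}\le CD^{7/4}.
\end{equation}
This contradicts \eqref{Zlow}.

\emph{Case $(H_3)$.} If $\mu\ge4$, then \eqref{Ybd} is already a contradiction. Let $\mu<4$, and take $\psi\in C_0^\infty(\R^3)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{2R_0}$. By exponential decay, the inequality in $(H_3)$ may be tested with $(1-\psi)u^2$. Also $|\int V\dv(x\psi u^2)|\le CD$ by the Sobolev inequality. With \eqref{Ybd} this gives
$$Z\le\kappa Y+CD\le\Big(\kappa\,\frac{4-\mu}{\mu-2}\cdot\frac b2+o(1)\Big)D^2,$$
which contradicts \eqref{Zlow}.
\end{proof}

\section{Multiplicity}

\subsection{Proof of Theorem \ref{T1}}
Fix $b,\rho>0$. It suffices to find a sign-changing solution with $I(u)\ge\rho^2/4$. Take $b_0=2b$ and $j=j(\rho)$, and put
$$K_j=1+(C_j+3)^{1/3},\qquad L=\max\{C_j,\,12K_j^3,\,3^j\}.$$
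We choose the parameters in the following order. First fix $T>\max\{C_j,D_*(L)\}$. By \eqref{bd} and the formula for $M(u)$, there is $K\ge a$, independent of $\Omega,\Lambda,\tau$, such that the bounds \eqref{Kb} hold whenever $J\le C_j+1$ and $D\le K_jT$. Next take $\Lambda=\Lambda_K$, and take $\Omega$ from $(V_2)$ with $\gamma\le\min\{\gamma_K,1/\ell_j\}$. Finally, $c(\tau)$ is nondecreasing with values in $[\rho^2/4,C_j]$, so there is $\tau\in(1,2)$ at which $c'(\tau)$ exists and is at most $C_j$.

Let $u_n$ be the sequence of Lemma \ref{L:PS} for $t=\tau$. From $\beta(D(u_n)/T)\le C_j+3$ we get $D(u_n)\le K_jT$. By Proposition \ref{P:trap}, a subsequence converges to some $u$ with
$$-M(u)\Delta u+Vu=f(u),\qquad J(u)=c(\tau),\qquad d(u)\ge\e_0,$$
and the spatial penalization vanishes in a neighbourhood of $u$. We have $I(u)\le J(u)\le L$ and
$$0\le\big(M(u)-a-bD(u)\big)D(u)=2\tau\beta'\Big(\frac{D(u)}T\Big)\frac{D(u)}T\le12K_j^3\le L .$$
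Under $(H_1)$, the form $J''(u)$ differs from $\mathcal Q_u$ by a multiple of $(\int\nabla u\cdot\nabla\varphi)^2$. If $\mathcal Q_u$ had index greater than $3^j$, then $J''(u)$ would be negative definite on a subspace of dimension $3^j$. Since $J''(u_n)\to J''(u)$, this would contradict Lemma \ref{L:PS}.

Thus Lemma \ref{L:apr} applies and gives $D(u)\le D_*(L)<T$. The second penalization therefore vanishes too, and $M(u)=a+bD(u)$. So $u$ is a sign-changing solution of \eqref{K} with $I(u)=c(\tau)\ge\rho^2/4$. \qed

\subsection{Proof of Theorem \ref{T2}}
Fix $b_0,\rho\in\mathbb N$ and $j=j(\rho)$, and take $\tau=0$, $T=C_j$. For each integer $k\ge a$, let $\Lambda=\Lambda_k$ and let $\Omega$ be given by $(V_2)$ with $\gamma\le\min\{\gamma_k,1/\ell_j\}$. Denote the resulting level by $c_k(b)$. It is nondecreasing on $(0,b_0)$ with values in $[\rho^2/4,C_j]$, so Fatou's lemma gives
$$\int_0^{b_0}\liminf_{k\to\infty}c_k'(b)\,db\le C_j .$$
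Hence, for almost every $b\in(0,b_0)$, all the derivatives $c_k'(b)$ exist and $c_k'(b)\le C(b)$ for infinitely many $k$. For these $k$, the sequences of Lemma \ref{L:PS} with $t=b$ satisfy $D(u_n)^2\le4(C(b)+3)$. By \eqref{bd} they satisfy \eqref{Kb}, for large $n$, with a constant $K$ independent of $k$. Choose one such $k\ge K$. Proposition \ref{P:trap} then gives a solution $u$ of \eqref{K} with $d(u)\ge\e_0$ and $I(u)=c_k(b)\ge\rho^2/4$. The union of the exceptional sets over $b_0,\rho\in\mathbb N$ is null. \qed

\subsection{Proof of Corollary \ref{Cor}}
The power nonlinearity satisfies $(f_1)$--$(f_3)$ and $(H_1)$ with $\mu=p$, which proves (i). Sufficiency in (ii) is the case $(H_2)$ of Theorem \ref{T1}.

For necessity, suppose that $F(s)\le\frac12V_\infty s^2$ for all $s$. Let $u$ solve \eqref{K} with $D=D(u)\ge1$. The derivation of \eqref{74} applies to $u$, so \eqref{poh2} gives
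$$bD^2\le6\int F(u)-3\int Vu^2-Z(u)\le3\int|V-V_\infty|u^2+|Z(u)|\le CD^{7/4}.$$
Thus $D$ is bounded on the set of all solutions. Every solution also satisfies $\|u\|^2\le\int f(u)u\le\frac12\|u\|^2+CD^3$. The solutions therefore form a bounded subset of $H$, and their energies are bounded. \qed

\end{document}
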